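# Weighted Alexandrov–Fenchel inequalities in hyperbolic space from Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bi and Hu proved the inequalities $I_k^2\ge I_{k-1}I_{k+1}$ for weighted curvature integrals in hyperbolic space by means of a polarized weighted Reilly identity. We give a short proof of their theorem, with the same hypotheses and the same equality case. The tensor computation behind the Reilly identity is replaced by an exchange of two columns of a determinant, and rigidity follows from Newton's inequality. We also give a short deduction of the comparisons with centered balls conjectured by Hu and Li.

## 1. Introduction

Let $n\ge2$. Let $\Sigma$ be a smooth closed connected hypersurface immersed in $\mathbb H^{n+1}$, with unit normal $\nu$, taken outward if $\Sigma$ bounds a compact domain. Let $g$ be its metric, $h$ its shape operator and $\kappa$ its principal curvatures. Put $E_j=\binom nj^{-1}\sigma_j(\kappa)$. Fix $p\in\mathbb H^{n+1}$ and set
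$$
V=\cosh\operatorname{dist}(\cdot,p),\qquad V_\nu=\partial_\nu V,\qquad S=Vh-V_\nu\,\mathrm{Id},\qquad I_j=\int_\Sigma VE_j\quad(0\le j\le n).
$$
The condition $S\ge0$ is called static convexity. The Gårding cones are $\Gamma_m=\{\kappa:E_1,\dots,E_m>0\}$.

The main theorem of Bi and Hu [1, Theorem 1.1], stated there for boundaries of compact domains, is the following.

**Theorem 1.** *Let $1\le k\le n-1$, and assume either*

*(i) $k=1$ and $(\Delta V)g-\nabla^2V+V\operatorname{Ric}_\Sigma\ge0$, or*

*(ii) $k\ge2$, $S\ge0$ and $\kappa\in\Gamma_k\cap\overline\Gamma_{k+1}$.*

*Then $I_k^2\ge I_{k-1}I_{k+1}$. Equality holds if and only if $\Sigma$ is a geodesic sphere, whose center may differ from $p$.*

Expanding the square shows that this inequality is equivalent to the variance estimate also stated in [1]:
$$
\int_\Sigma VE_{k-1}\Big(\frac{E_k}{E_{k-1}}-\frac{I_k}{I_{k-1}}\Big)^2\le\int_\Sigma V\Big(\frac{E_k^2}{E_{k-1}}-E_{k+1}\Big).
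$$

When $\Sigma=\partial\Omega$, put $I_{-1}=(n+1)\int_\Omega V$. The next result, due to Xu [14] and to Bi and Hu [1, Theorem 1.2], settles a conjecture of Hu and Li [9].

**Theorem 2.** *Let $\Omega$ be a compact domain with smooth connected boundary satisfying $h\ge0$ and $S\ge0$. Let $-1\le i<j\le n$, and choose $R>0$ with $I_i(\Omega)=I_i(B_R(p))$. Then $I_j(\Omega)\ge I_j(B_R(p))$, with equality if and only if $\Omega=B_R(p)$.*

### Previous proofs

Xia [13] proved $I_0^2\ge I_{-1}I_1$ for static convex domains. The case $k=1$ of Theorem 1 goes back to Li and Xia [10], who combined a weighted Reilly formula with the method of De Lellis and Topping [4].

Xu [14] treated every $k$ under $S\ge0$ and $h\ge0$, with the equality case for $h>0$. He identifies the $I_j$ with mixed volumes of two convex bodies and applies the Alexandrov–Fenchel theorem. This does not cover Theorem 1, which allows negative principal curvatures.

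To my knowledge, the only previous proof of Theorem 1 is that of [1]. Its core is a polarized Reilly identity, proved by constructing a divergence-free four-tensor, commuting third covariant derivatives and contracting with the Riemann tensor. Its rigidity argument uses the equality case of Alexandrov's mixed discriminant inequality.

### What is new

The contribution of this note is a simpler proof.

1. **One formula gives all the integral identities.** We insert a *tangent vector field* into the classical symmetric mixed-volume form and exchange two columns (Lemma 4). This gives at once the Reilly identity, the vanishing of the cross terms, and the divergence form of the auxiliary equation. No covariant derivatives are commuted, and the Codazzi equations are not invoked. Intrinsic curvature appears only in translating hypothesis (i).
2. **Rigidity uses only Newton's inequality**, in place of the equality theorem for mixed discriminants.
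3. **Theorem 2 is deduced without convex bodies.** We do not need the normal body and its approximation, van Heijenoort's theorem, Xia's inequality, or the equality case of the isoperimetric inequality. All of these are used in [1].

Several ideas are borrowed. The auxiliary equation, its combination with Gårding's inequality, and the open-and-closed argument are those of [1], which follows [10] and [4]. The symmetric form is classical; see Chern [3] and Guan, Ma, Trudinger and Zhu [7]. The derivative $Y'$ below is one of the affine connections of [11]. Projection along $p$, and its combination with the isoperimetric inequality, come from Li and Xu [12]. The final induction in Section 4 is as in [14] and [1].

### Facts used

Besides Stokes' theorem, the proof of Theorem 1 uses three textbook facts.

- **(G)** On $\Gamma_m$ one has $\partial E_m/\partial\kappa_i>0$, and $E_m^{1/m}$ is concave on the symmetric matrices with eigenvalues in $\Gamma_m$ (Gårding [6]; see also [2]).
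- **(N)** If all $\kappa_i>0$ and $E_k^2=E_{k-1}E_{k+1}$ for some $1\le k\le n-1$, then all $\kappa_i$ are equal [8, Theorem 51].
- **(L)** If $P$ is a smooth positive definite self-adjoint endomorphism field on $\Sigma$, and $f$ is smooth with $\int_\Sigma f=0$, then $\operatorname{div}(P\nabla w)=f$ has a smooth solution.

## 2. Exchanging two columns

We write $A[j]$ for $j$ copies of an argument $A$, and $\alpha\otimes Y$ for the endomorphism $a\mapsto\alpha(a)Y$.

View $\mathbb H^{n+1}$ as the upper hyperboloid $\langle X,X\rangle=-1$ in Minkowski space $\mathbb R^{n+1,1}$. The position $X$, the normal $\nu$ and any tangent field $Y$ are then maps $\Sigma\to\mathbb R^{n+1,1}$, with
$$
dX(a)=a,\qquad d\nu(a)=ha,\qquad dY(a)=\nabla_aY-\langle hY,a\rangle\nu+\langle Y,a\rangle X. \tag{1}
$$
Since $V=-\langle p,X\rangle$ and $V_\nu=-\langle p,\nu\rangle$, we have
$$
p=VX-V_\nu\nu-\nabla V. \tag{2}
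$$
Taking the square and the derivative of (2) gives
$$
V^2-V_\nu^2=1+|\nabla V|^2,\qquad \nabla^2V=V\,\mathrm{Id}-V_\nu h,\qquad \nabla V_\nu=h\nabla V. \tag{3}
$$

Orient $\Sigma$ so that its positive orthonormal frames satisfy $\det(X,\nu,e_1,\dots,e_n)=1$. By (2),
$$
\det(p,\nu,e_1,\dots,e_n)=V>0. \tag{4}
$$
Hence the differential of any smooth $F:\Sigma\to\mathbb R^{n+1,1}$ splits uniquely as
$$
dF(a)\equiv F'a+\alpha_F(a)\,\nu \pmod{\mathbb Rp},
$$
where $F'$ is an endomorphism of $T\Sigma$ and $\alpha_F$ is a one-form. By (1) and (2), $X'=\mathrm{Id}$, $\nu'=h$ and $\alpha_X=\alpha_\nu=0$, while for a tangent field $Y$,
$$
Y'a=\nabla_aY+V^{-1}\langle Y,a\rangle\nabla V,\qquad \alpha_Y(a)=-V^{-1}\langle SY,a\rangle. \tag{5}
$$

For smooth maps $F_0,\dots,F_n:\Sigma\to\mathbb R^{n+1,1}$, define
$$
M(F_0,\dots,F_n)=\int_\Sigma\frac1{n!}\sum_{\tau\in\mathfrak S_n}\det\big(p,F_0,dF_{\tau(1)}(e_1),\dots,dF_{\tau(n)}(e_n)\big).
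$$

**Lemma 3.** *$M$ is symmetric in all its arguments.*

*Proof.* Symmetry in $F_1,\dots,F_n$ is clear. In suitably oriented orthonormal coordinates on $p^\perp$, with $\varepsilon$ the alternating symbol,
$$
n!\,M=\int_\Sigma\sum\varepsilon_{i_0\dots i_n}F_0^{i_0}\,dF_1^{i_1}\wedge\dots\wedge dF_n^{i_n}.
$$
Stokes' theorem for the form $\sum\varepsilon_{i_0\dots i_n}F_0^{i_0}F_1^{i_1}\,dF_2^{i_2}\wedge\dots\wedge dF_n^{i_n}$ gives $M(F_0,F_1,\dots)=M(F_1,F_0,\dots)$. ∎

Let $D(A_1,\dots,A_n)=\frac1{n!}\sum_\tau\det(A_{\tau(1)}e_1,\dots,A_{\tau(n)}e_n)$ be the polarized determinant of endomorphisms of $T\Sigma$. In a principal frame one reads off
$$
D(h[m],\mathrm{Id}[n-m])=E_m,\qquad D(A,h[m-1],\mathrm{Id}[n-m])=\operatorname{tr}(P_mA),
$$
where $A$ is any endomorphism and $P_m=\frac1m\operatorname{diag}(\partial E_m/\partial\kappa_i)$.

Fix $1\le k\le n-1$ and define two symmetric bilinear forms:
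$$
B(A,C)=D(A,C,h[k-1],\mathrm{Id}[n-k-1]),
$$
$$
q(F,G)=M(\nu,F,G,\nu[k-1],X[n-k-1])=\int_\Sigma V\,B(F',G').
$$
The last equality holds by (4), since the columns $p$ and $\nu$ annihilate the non-tangential parts of the other columns. In particular,
$$
q(X,X)=I_{k-1},\qquad q(X,\nu)=I_k,\qquad q(\nu,\nu)=I_{k+1}. \tag{6}
$$

**Lemma 4.** *For every smooth tangent field $Y$ and every smooth map $F$,*
$$
q(Y,F)=-\int_\Sigma V\,\alpha_F(P_{k+1}Y). \tag{7}
$$
*Consequently,*
$$
q(Y,X)=q(Y,\nu)=0,\qquad q(Y,Y)=\int_\Sigma\langle SY,P_{k+1}Y\rangle, \tag{8}
$$
$$
V\,B(\mathrm{Id},Y')=\operatorname{div}(VP_kY). \tag{9}
$$

*Proof.* By Lemma 3, $q(Y,F)=M(Y,F,\nu[k],X[n-k-1])$. In each determinant of this expression, all columns are tangent except $p$ and one column $dF(e_i)$. Any $n+1$ tangent vectors are dependent, so only the $\nu$-component of that column contributes. Exchanging two columns gives
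$$
\det(p,Y,\dots,\alpha_F(e_i)\nu,\dots)=-\det(p,\nu,\dots,\alpha_F(e_i)Y,\dots).
$$
By (4), the integrand is therefore
$$
-V\,D(\alpha_F\otimes Y,h[k],\mathrm{Id}[n-k-1])=-V\alpha_F(P_{k+1}Y).
$$
This proves (7). Formula (8) follows from $\alpha_X=\alpha_\nu=0$ and (5).

For any smooth function $\varphi$ we have $(\varphi Y)'=\varphi Y'+d\varphi\otimes Y$. Hence
$$
0=q(\varphi Y,X)=\int_\Sigma\big(\varphi\,VB(\mathrm{Id},Y')+d\varphi(VP_kY)\big),
$$
which is (9). ∎

## 3. Proof of Theorem 1

### Step 1. Pointwise signs

Either hypothesis implies:

- **(a)** $P_k>0$ and $SP_{k+1}\ge0$;
- **(b)** $B(W,W)\le0$ for every self-adjoint $W$ with $B(\mathrm{Id},W)=0$.

*Case (i).* Here $P_1=\mathrm{Id}/n$ and $n(n-1)B(W,W)=(\operatorname{tr}W)^2-|W|^2$, which gives (b). Put $T=(\operatorname{tr}h)\mathrm{Id}-h=n(n-1)P_2$. By (3) and the Gauss equation $\operatorname{Ric}_\Sigma=hT-(n-1)\mathrm{Id}$, the tensor in (i) equals $ST$. This gives (a).

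*Case (ii).* By (G) and continuity, $P_k>0$ and $P_{k+1}\ge0$. Since $S\ge0$ commutes with $P_{k+1}$, (a) follows.

For (b), note that the first two derivatives of $E_{k+1}(h+tA)$ at $t=0$ are positive multiples of $B(h,A)$ and $B(A,A)$. So for $\kappa\in\Gamma_{k+1}$, (G) gives $B(A,A)\le0$ whenever $A$ is self-adjoint and $B(h,A)=0$. Thus every self-adjoint $W$ satisfies
$$
B(W-s\,\mathrm{Id},W-s\,\mathrm{Id})\le0,\qquad s=B(h,W)/E_k.
$$
By continuity in $h$, this persists on $\Gamma_k\cap\overline\Gamma_{k+1}$. If $B(\mathrm{Id},W)=0$, it reads $B(W,W)\le-s^2E_{k-1}\le0$.

### Step 2. The inequality

We have $I_{k-1}>0$. Put $c=I_k/I_{k-1}$. By (a) and (L), there is a smooth $w$ with
$$
\operatorname{div}(V^2P_k\nabla w)=V(E_k-cE_{k-1}).
$$
Set
$$
Y=V\nabla w,\qquad Z=\nu-cX-Y.
$$
By (5), $Y'=V\nabla^2w+dV\otimes\nabla w+dw\otimes\nabla V$ is self-adjoint. Hence so is $Z'=h-c\,\mathrm{Id}-Y'$. By (9), $B(\mathrm{Id},Z')=0$. Now (b), (6) and (8) give
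$$
0\ \ge\ \int_\Sigma V\,B(Z',Z')\ =\ q(Z,Z)\ =\ I_{k+1}-\frac{I_k^2}{I_{k-1}}+\int_\Sigma\langle SY,P_{k+1}Y\rangle. \tag{10}
$$
The last integral is nonnegative by (a). Therefore $I_k^2\ge I_{k-1}I_{k+1}$.

### Step 3. Equality

On a geodesic sphere the $I_j$ form a geometric progression, so equality holds.

Conversely, assume equality. At a maximum point of $V$ on $\Sigma$, (3) gives $V_\nu h\ge V\,\mathrm{Id}$ and $V>|V_\nu|$. So $h>\mathrm{Id}$ or $h<-\mathrm{Id}$ there. In case (ii), $E_1>0$ excludes the second alternative. In case (i), we exclude it by reversing $\nu$ at the outset if necessary, which changes neither hypothesis nor conclusion. Thus the open set
$$
U=\{x\in\Sigma: h(x)>\mathrm{Id}\}
$$
is nonempty.

By (10), both $B(Z',Z')$ and $\langle SY,P_{k+1}Y\rangle$ vanish identically. On $U$ we have $SP_{k+1}>0$, so $Y=0$ and $Z'=h-c\,\mathrm{Id}$ there. The equations $B(\mathrm{Id},Z')=B(Z',Z')=0$ become
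$$
E_k=cE_{k-1},\qquad E_{k+1}=cE_k\qquad\text{on }U.
$$
By (N), $h=c\,\mathrm{Id}$ on $U$. Hence $c>1$, and $U=\{h=c\,\mathrm{Id}\}$ is closed as well as open. So $U=\Sigma$.

Now $cX-\nu$ is a constant timelike vector, and $\langle X,cX-\nu\rangle=-c$. Thus $\Sigma$ is immersed in a geodesic sphere. This immersion is a covering, hence a diffeomorphism because $n\ge2$. ∎

## 4. Proof of Theorem 2

Let $\omega=|\mathbb S^n|$. We use the Euclidean isoperimetric inequality in its form for maps [5, §6]. If $f:\Sigma\to\mathbb R^{n+1}$ is smooth, its area, counted with multiplicity, satisfies
$$
\operatorname{Area}(f)\ge\omega\,\Big|\frac1\omega\int_\Sigma\det\big(f,df(e_1),\dots,df(e_n)\big)\Big|^{\frac n{n+1}}. \tag{11}
$$
The integral is $n+1$ times the signed enclosed volume. Inequality (11) follows from the sharp $L^1$ Sobolev inequality applied to the integer-valued winding number of $f$.

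The values of $I_j$ on centered balls are
$$
b_j(R)=I_j(B_R(p))=\omega\sinh^{n-j}R\,\cosh^{j+1}R\qquad(-1\le j\le n).
$$
They increase strictly with $R$, and $b_j^2=b_{j-1}b_{j+1}$. Centered balls give equality in the theorem. We assume that $\Omega$ is not a centered ball and prove strict inequality.

Since $h\ge0$, the set $U=\{h>\mathrm{Id}\}$ is nonempty as in Step 3. In particular, all $I_j$ are positive.

**The middle orders.** For $t>0$, the parallel hypersurface $X\cosh t+\nu\sinh t$ has unit normal $X\sinh t+\nu\cosh t$. It is immersed, because its differential is $J=\cosh t\,\mathrm{Id}+\sinh t\,h>0$. It satisfies
$$
h_t=(\sinh t\,\mathrm{Id}+\cosh t\,h)J^{-1}>0,\qquad S_t=SJ^{-1}\ge0.
$$
So Theorem 1 applies to it at every order; for $k=1$, recall that the tensor in (i) is $ST$. Letting $t\to0$ gives
$$
I_j^2\ge I_{j-1}I_{j+1}\qquad(1\le j\le n-1). \tag{12}
$$

**The two end orders.** By (2), $\det(p,X,e_1,\dots,e_n)=V_\nu$. Therefore
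$$
\int_\Sigma V_\nu E_j=M(X,\nu[j],X[n-j])=I_{j-1}\qquad(0\le j\le n).
$$
For $j\ge1$, the second equality follows from Lemma 3 and (4). For $j=0$, it is the divergence theorem, since the ambient Laplacian of $V$ is $(n+1)V$.

Let $f_0$ and $f_n$ be the orthogonal projections of $X$ and $\nu$ onto $p^\perp\cong\mathbb R^{n+1}$. For these maps, the integral in (11) equals $M(X[n+1])=I_{-1}$ and $M(\nu[n+1])=I_n$, respectively. The map $f_0$ induces the metric $g+dV^2$, and $df_n=df_0\circ h$. By (3), $f_j$ has Jacobian $\sqrt{V^2-V_\nu^2}\,E_j$ for $j\in\{0,n\}$. The Cauchy–Schwarz inequality gives
$$
\operatorname{Area}(f_j)^2\le\int_\Sigma(V+V_\nu)E_j\int_\Sigma(V-V_\nu)E_j=I_j^2-I_{j-1}^2. \tag{13}
$$

This inequality is strict. Otherwise $V_\nu=\lambda V$ on $U$ for a single constant $\lambda\in(-1,1)$. Then (3) gives $h\nabla V=\lambda\nabla V$, so $\nabla V=0$ on $U$. Hence $0=\nabla^2V=V(\mathrm{Id}-\lambda h)$ on $U$. It follows that $U=\{h=\lambda^{-1}\mathrm{Id}\}$ is closed, so $U=\Sigma$ and $V$ is constant on $\Sigma$. This makes $\Omega$ a centered ball, contrary to assumption.

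Combining (11) and (13), we obtain
$$
I_0^2-I_{-1}^2>\omega^2(I_{-1}/\omega)^{\frac{2n}{n+1}},\qquad I_n^2-I_{n-1}^2>\omega^2(I_n/\omega)^{\frac{2n}{n+1}}. \tag{14}
$$

**Conclusion.** The second inequality in (14) gives $I_n>\omega$. So for each $-1\le j\le n$ there is a unique $R_j>0$ with $I_j=b_j(R_j)$. In these terms, (14) says $I_0>b_0(R_{-1})$ and $I_{n-1}<b_{n-1}(R_n)$. That is,
$$
R_{-1}<R_0,\qquad R_{n-1}<R_n.
$$
If $1\le j\le n-1$ and $R_j<R_{j+1}$, then (12) gives
$$
I_{j-1}\le\frac{I_j^2}{I_{j+1}}<\frac{b_j(R_j)^2}{b_{j+1}(R_j)}=b_{j-1}(R_j),
$$
so $R_{j-1}<R_j$. By downward induction, $R_{-1}<R_0<\dots<R_n$. For $i<j$ we conclude that $I_j(\Omega)=b_j(R_j)>b_j(R_i)$. ∎
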